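\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\EKOR}{\mathrm{EKOR}}
\newcommand{\Sh}{\mathrm{Sh}_k}
\newcommand{\Nred}{\mathcal N_{\mathrm{red}}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\ue}{\underline\varepsilon}
\newcommand{\dleq}{\mathrel{\dot\leq}}
\newcommand{\Oh}{\widehat{\mathcal O}}
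\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}

\title[A projective model for the EKOR stratification]{A projective model for the EKOR stratification of unramified $\mathrm{GU}(1,n-1)$ Rapoport-Zink spaces and Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the EKOR stratification of an unramified $\mathrm{GU}(1,n-1)$ Rapoport-Zink space or Shimura variety, at any parahoric level, is formally isomorphic at every point to the fine Deligne-Lusztig stratification of a divisor in a product of projective spaces. This gives a local extension of Muller's comparison theorem from the individual basic strata to the whole stratification, non-basic strata and closures included. We deduce the closure relations of all the strata. We prove that the irreducible components of the closed strata of the Rapoport-Zink space, and the closed non-basic strata of the Shimura variety, are unibranch local complete intersections, and we determine which are smooth, normal or rationally smooth. In particular, the smoothness conjecture suggested by Muller holds for $n\leq 4$ and fails for every $n\geq 5$.
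\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ekedahl-Kottwitz-Oort-Rapoport (EKOR) stratification, defined by He and Rapoport \cite{HR} and constructed geometrically by Shen, Yu and Zhang \cite{SYZ}, cuts the special fiber of a Shimura variety with parahoric level into finitely many smooth pieces. For unitary groups of signature $(1,n-1)$ at an inert prime, the basic locus is a union of such pieces and is built from Deligne-Lusztig varieties. Vollaard and Wedhorn \cite{VW} proved this at hyperspecial level, where they also showed that the basic locus is a local complete intersection. Their Bruhat-Tits (BT) stratification was extended to maximal parahoric level by Cho \cite{Cho} and to every parahoric level by Muller \cite{MuBT}. Up to perfection, G\"ortz, He and Nie \cite{GHN} treated all fully Hodge-Newton decomposable data.

The main theorem of Muller's paper \cite{Mu} identifies each basic EKOR stratum of the Rapoport-Zink space with a disjoint union of copies of a fine Deligne-Lusztig variety. He deduces the closure relations among the basic strata, shows that some of the closures have smooth irreducible components, and suggests the conjecture that all of them do. His comparison treats the basic strata only, and it does not describe the scheme along which their closures are glued.

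In this paper we compare the whole EKOR stratification, in a neighborhood of an arbitrary point, with a single Deligne-Lusztig stratification. The latter is explicit enough to settle the conjecture and to classify the singularities.

\subsection*{The Rapoport-Zink space and the Shimura variety}

We work in the setting of \cite{Mu}. Thus $n\geq2$, $F$ is a $p$-adic field with $p>2$, uniformizer $\pi$ and residue field $\mathbb F_q$, and $k=\overline{\mathbb F}_q$. The hermitian space has discriminant $\varepsilon=(-1)^{\ue}$, where $\ue\in\{0,1\}$. The level is given by a non-empty subset $I$ of $\{0,\ldots,\lfloor (n-\ue)/2\rfloor\}$. Let $\overline I\subseteq\mathbb Z/n\mathbb Z$ be the image of $I\cup(-I-\ue)$. For $i\in\overline I$, let $\ell_i\geq1$ be minimal with $i+\ell_i\in\overline I$, and put $\theta(i)=-i-\ue-\ell_i$. Then $\theta$ is an involution of $\overline I$, $\ell_{\theta(i)}=\ell_i$ and $\sum_i\ell_i=n$.

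Let $\mathcal N$ be the basic Rapoport-Zink space of signature $(1,n-1)$ and level $I$. We write $\mathcal N_k$ for its special fiber, which is a formal scheme, and $\Nred$ for the underlying reduced scheme. When $F=\mathbb Q_p$, we also consider the geometric special fiber $\Sh$ of a PEL moduli scheme (\cite{RZ} Chapter 6) having this local datum at $p$. It is attached to an imaginary quadratic field in which $p$ is inert, a hermitian space of signature $(1,n-1)$, and a sufficiently small level away from $p$. The letter $\mathcal S$ stands for either $\mathcal N_k$ or $\Sh$.

Put $\mathcal C=\prod_{i\in\overline I}\{0,\ldots,\ell_i\}$ and $\bl=(\ell_i)_i\in\mathcal C$. For $\bc\in\mathcal C$, put
\[
|\bc|=\sum_i c_i,\qquad \mathcal T_{\bc}=\{i\in\overline I\mid c_i+c_{\theta(i)}\leq\ell_i-1\}.
\]
By \cite{Mu} Section 4.2, the EKOR strata $\EKOR_{\bc}$ are indexed by the tuples $\bc\neq\bl$. We call $\bc$ \emph{basic} if $\mathcal T_{\bc}\neq\emptyset$. Only the basic tuples occur on $\Nred$. The others are visible on $\Sh$ and on the spectra of the complete local rings of $\mathcal N_k$.

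\subsection*{The projective model}

Consider the $n$-dimensional variety
\[
\mathbf P=\prod_{i\in\overline I}\mathbb P^{\ell_i}_k
\]
and, for $i\in\overline I$ and $m\geq0$, the multihomogeneous polynomials
\[
h_{i,m}(x)=\sum_{a=0}^{\ell_i}x_{i,a}\,x_{\theta(i),a}^{q^{2m+1}}.
\]
Let $\mathbf P_0\subset\mathbf P$ be the divisor $\prod_i h_{i,0}=0$. The variety $\mathbf P$ is a partial flag variety of a reductive group over $\mathbb F_q$, and its fine Deligne-Lusztig varieties $Y_{\bc}$ are indexed by $\mathcal C$. For a point $y$ of a projective space, let $\rank y$ be the dimension of the smallest $\mathbb F_{q^2}$-rational vector subspace containing $y$.

\begin{introproposition}[Proposition \ref{Prop:Equations}]
A point $x\in\mathbf P$ belongs to $Y_{\bc}$ if and only if
\begin{itemize}
\item for $i\notin\mathcal T_{\bc}$, the least $m$ such that $h_{i,m}(x)\neq0$ is $\ell_i-c_i$,
\item for $i\in\mathcal T_{\bc}$, all the $h_{i,m}(x)$ vanish and $\rank x_i=c_i+1$.
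\end{itemize}
\end{introproposition}

In particular, $\mathbf P_0$ is the union of the $Y_{\bc}$ with $\bc\neq\bl$. The union of the $Y_{\bc}$ with $\bc$ basic is a closed subvariety $\mathbf P_{\mathrm{bas}}$, which is a finite union of products of linear subspaces.

\subsection*{Comparison with the EKOR stratification}

Our main result is the following.

\begin{introtheorem}[Theorem \ref{Theo:Comparison}]\label{Intro:Comparison}
Let $\bc'\neq\bl$, let $z\in\mathcal S(k)$ be a point of $\EKOR_{\bc'}$, and let $x\in Y_{\bc'}(k)$. There is an isomorphism of $k$-schemes
\[
\Spec\Oh_{\mathcal S,z}\xrightarrow{\ \sim\ }\Spec\Oh_{\mathbf P_0,x}
\]
which identifies $\EKOR_{\bc}$ with $Y_{\bc}$ for all $\bc$ simultaneously. If $\mathcal S=\mathcal N_k$, it identifies $\Nred$ with $\mathbf P_{\mathrm{bas}}$.
\end{introtheorem}

At hyperspecial level, $\mathbf P_0$ is the Fermat hypersurface of degree $q+1$ in $\mathbb P^n$. For $n=2$, $\varepsilon=1$ and Iwahori level, it is the curve $(X-Y^q)(X^q-Y)=0$ of Kronecker's congruence. In general, the theorem shows that every closed stratum is locally a product indexed by the orbits of $\theta$. The isomorphism is local and not canonical. It complements, and does not replace, the global description of the basic strata in \cite{Mu}.

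\subsection*{Closure relations and singularities}

Muller's order on basic tuples makes sense on all of $\mathcal C$: we write $\bc'\dleq\bc$ if, for each $\theta$-orbit $O$, either $c_i'\leq c_i$ for all $i\in O$, or $O\subseteq\mathcal T_{\bc'}\setminus\mathcal T_{\bc}$. The next statement extends \cite{Mu} Theorem E to the non-basic strata. It makes explicit the group-theoretic closure order of \cite{HR}.

\begin{introtheorem}[Theorem \ref{Theo:Closure}]
For every $\bc\neq\bl$, the closure of $\EKOR_{\bc}$ in $\Sh$ is the union of the $\EKOR_{\bc'}$ with $\bc'\dleq\bc$.
\end{introtheorem}

\begin{introtheorem}[Theorem \ref{Theo:Singularities}]\label{Intro:Singularities}
Let $\bc\neq\bl$. If $\bc$ is basic, let $X$ be an irreducible component of $\overline{\EKOR_{\bc}}\subseteq\Nred$. Otherwise, let $X=\overline{\EKOR_{\bc}}\subseteq\Sh$.
\begin{enumerate}
\item $X$ is a unibranch local complete intersection of dimension $|\bc|$. At a closed point $z\in X\cap\EKOR_{\bc'}$, we have
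\[
\dim T_zX=|\bc|+\sum_{i\in\mathcal T_{\bc'}\setminus\mathcal T_{\bc}}\max\bigl(0,\ \ell_i-1-c_i-c'_{\theta(i)}\bigr).
\]
\item $X$ is smooth if and only if $c_i\geq\ell_i-1$ for all $i\notin\mathcal T_{\bc}$.
\item $X$ is normal if and only if there is no $i$ such that $i\neq\theta(i)$, $c_i+c_{\theta(i)}=\ell_i$ and $c_i\leq\ell_i-2$.
\item $X$ is rationally smooth if and only if $c_i+c_{\theta(i)}\geq2\ell_i-2$ for all $i\notin\mathcal T_{\bc}$.
\end{enumerate}
\end{introtheorem}

For comparison, \cite{Mu} Proposition G gives smoothness when $\bc$ is basic and $c_i=\ell_i$ for all $i\notin\mathcal T_{\bc}$.

\begin{introcorollary}[Corollary \ref{Corol:Conjecture}]
The irreducible components of all closed EKOR strata of $\Nred$ are smooth if and only if either $\theta$ has only one orbit, or $\sum_{i\in O}\ell_i\leq3$ for every orbit $O$. This always holds for $n\leq4$. For every $n\geq5$ and every $\varepsilon$, it fails at some maximal parahoric level.
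\end{introcorollary}

To prove Theorem \ref{Intro:Comparison}, we attach a family of sesquilinear forms to each point of $\mathcal S$ and to each point of $\mathbf P$. On $\mathbf P$ this family is versal. On $\mathcal S$ it comes from the Verschiebung and is constant to first order. The key step is to show that it is locally the Frobenius twist of the restriction of a versal family to its discriminant. The theorem then follows from the uniqueness of versal deformations.

Several ingredients have a history. When $\#\overline I=1$, our forms are the $q$-bic forms studied by Cheng \cite{Cheng}. For a fixed point of $\theta$, the equations $h_{i,m}$ go back to Lusztig \cite{Lu76}, and Hansen \cite{Hansen} studied the complete intersections that they define for Coxeter elements. For an orbit of size two, they are related to the Frobenius incidence varieties of I.~Shimada \cite{Shimada}. For orthogonal groups at hyperspecial level, results analogous to parts of Theorem \ref{Intro:Singularities} are due to Ogus \cite{Ogus} and to Koskivirta, La Porta and Reppen \cite{KLR}. General criteria for the smoothness and normality of closed Ekedahl-Oort strata are developed in \cite{KLR, KL}.

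\section*{Notations}

Let $I_{\mathbb Z}\subseteq\mathbb Z$ be the preimage of $\overline I$. When $r\in I_{\mathbb Z}$ and $i\in\overline I$ occur together, $i$ is the class of $r$. Given $\bc\in\mathcal C$, we put $\alpha_i=\ell_i-c_i$. The letter $k'$ denotes an algebraically closed field containing $k$. The superscript $(q)$ denotes the Frobenius twist of a module, or the entrywise $q$-th power of a vector or a matrix. Closures carry the reduced structure.

Cohomology has coefficients in $\mathbb Q_l$ with $l\neq p$, and Tate twists are omitted. A variety $Z$ of pure dimension $d$ is \emph{rationally smooth} if, for every closed point $z$, the group $H^j_{\{z\}}(Z)$ is zero for $j\neq2d$ and one-dimensional for $j=2d$.

\section{The EKOR stratification}

\subsection{The local model}

A \emph{chain} over a $k$-algebra $R$ is a family $P=(P_r)_{r\in I_{\mathbb Z}}$ of $R$-modules with transitive transition maps $P_{r'}\to P_r$ for $r\leq r'$ and compatible periodicity isomorphisms $P_r\simeq P_{r+n}$, such that the transition map $P_{r+n}\to P_r$ is zero. We put $\gr_iP=\Coker(P_{r+\ell_i}\to P_r)$. Chains over $k$ are the modules over a finite-dimensional $k$-algebra.

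The \emph{standard chain} $N$ over $k$ is defined as follows. The space $N_r$ has basis $e_{r+1},\ldots,e_{r+n}$, and we set $e_s=0$ in $N_r$ for $s>r+n$. Transition maps send $e_s$ to $e_s$, and periodicity sends $e_s$ to $e_{s+n}$. To give a morphism from $N_R=N\otimes R$ to $P$ is to choose, for one $r$ in each class $i$, arbitrary images in $P_r$ of $e_{r+1},\ldots,e_{r+\ell_i}$. Hence $N_R$ is projective.

The special fiber $\overline M$ of the local model classifies the subchains $\mathfrak t\subset N_R$ for which all the quotients $N_{R,r}/\mathfrak t_r$ are invertible modules. The point given by $\mathfrak t_r=\langle e_{r+2},\ldots,e_{r+n}\rangle$ lies in the closure of every $\mathrm{Aut}(N)$-orbit, see \cite{Mu} Sections 2.3 and 3.2. Therefore every orbit meets the open subscheme $U\subseteq\overline M$ on which $e_{r+1}$ generates $N_{R,r}/\mathfrak t_r$ for all $r$. The first assertion below is the usual chart of the Drinfeld case, compare \cite{Gortz}.

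\begin{lem}\label{Lem:Chart}
We have
\[
U=\Spec k[t_{i,a}\mid i\in\overline I,\ 1\leq a\leq\ell_i]\Big/\Bigl(\prod_it_{i,\ell_i}\Bigr).
\]
Over $U$, there is an endomorphism $\psi$ of the standard chain whose image is the universal subchain $\mathfrak t$, and such that $\gr_i\psi$ has the matrix
\[
C_i=\begin{pmatrix}-t_{i,1}&\cdots&-t_{i,\ell_i-1}&-t_{i,\ell_i}\\ 1&&&0\\ &\ddots&&\vdots\\ &&1&0\end{pmatrix}
\]
in the basis $e_{r+1},\ldots,e_{r+\ell_i}$.
\end{lem}

\begin{proof}
Let $\lambda_r$ be the linear form with kernel $\mathfrak t_r$ such that $\lambda_r(e_{r+1})=1$. Put $t_{i,a}=\lambda_r(e_{r+1+a})$ for $0\leq a\leq\ell_i$, and $\delta_r=t_{i,\ell_i}$. The $\mathfrak t_r$ form a subchain if and only if $\lambda_r$ pulls back to $\delta_r\lambda_{r+\ell_i}$ on $N_{r+\ell_i}$. On the vectors $e_s$ with $s\leq r+n$, these conditions are equivalent to
\[
\lambda_r(e_{r'+1+a})=t_{i',a}\prod_{\rho\in I_{\mathbb Z},\ r\leq\rho<r'}\delta_\rho\qquad(r\leq r'<r+n,\ 0\leq a<\ell_{i'}),
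\]
where $r'\in I_{\mathbb Z}$ has class $i'$. These formulas express the $\lambda_r$ in terms of the $t_{i,a}$. On the remaining vectors $e_{r+n+1+a}$, $0\leq a<\ell_i$, the condition reads $t_{i,a}\prod_jt_{j,\ell_j}=0$. Since $t_{i,0}=1$, we obtain the description of $U$.

Define $\psi$ by $\psi(e_{r+a})=e_{r+a+1}-t_{i,a}e_{r+1}\in\mathfrak t_r$ for $1\leq a\leq\ell_i$. Its image lies in $\mathfrak t$ and $\gr_i\psi=C_i$. In the $r$-th module of the chain, we have $\psi(e_s)\in e_{s+1}+\langle e_{r+1},\ldots,e_s\rangle$ for $r<s<r+n$. These $n-1$ vectors form a basis together with $e_{r+1}$, so they generate $\mathfrak t_r$.
\end{proof}

Let $z\in\mathcal S(k)$, let $R=\Oh_{\mathcal S,z}$, and let $\mathfrak m$ be its maximal ideal. The universal chain of $p$-divisible groups over $\Spf R$ extends uniquely to $\Spec R$. The values on $R$ of the covariant relative Dieudonn\'e crystals form a chain, which splits as $\mathcal D^0\oplus\mathcal D^1$ under the action of the quadratic extension. We use the following standard facts. See \cite{RZ} Chapter 3 and \cite{Mu} Sections 2.3 and 4.2, as well as \cite{ACZ, Fargues} for the crystals when $F\neq\mathbb Q_p$.

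\begin{enumerate}
\item[(D1)] Both $\mathcal D^0$ and $\mathcal D^1$ are isomorphic to $N_R$. The polarization gives perfect pairings $\mathcal D^0_r\times\mathcal D^1_{-r-\ue}\to R$, compatible with transition maps and periodicity.
\item[(D2)] The Hodge filtration is a subchain $\mathfrak t\subset\mathcal D^0$ with invertible quotients. The Verschiebung is a morphism of chains $V:\mathcal D^1\to(\mathcal D^0)^{(q)}$ with image $\mathfrak t^{(q)}$.
\item[(D3)] The trivial divided powers on $\mathfrak m/\mathfrak m^2$ identify $\mathcal D^a/\mathfrak m^2\mathcal D^a$ with $\mathcal D^a(z)\otimes_kR/\mathfrak m^2$. The pairings and $V$ come from morphisms of crystals, so they are constant modulo $\mathfrak m^2$ for this identification.
\item[(D4)] Let $\gamma:\mathcal D^0\simeq N_R$ be an isomorphism which is constant modulo $\mathfrak m^2$. Then $\gamma(\mathfrak t)\in\overline M(R)$ identifies $R$ with a complete local ring of $\overline M$ (Grothendieck-Messing theory, \cite{RZ} Proposition 3.33).
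\end{enumerate}

By projectivity of $N_R$ and Nakayama's lemma, every isomorphism $\mathcal D^0(z)\simeq N$ lifts to an isomorphism $\gamma$ as in (D4).

\subsection{Systems of forms}

\begin{defi}
A \emph{system} over a $k$-scheme is a family $(W_i,\beta_i)_{i\in\overline I}$, where $W_i$ is a vector bundle of rank $\ell_i$ and $\beta_i:W_i\to(W_{\theta(i)}^\vee)^{(q)}$ is a linear map.
\end{defi}

We also regard $\beta_i$ as a pairing on $W_i\times W_{\theta(i)}$, linear in the first variable and $q$-linear in the second. In given bases, we write $\beta_i(u,v)=(v^{(q)})^TB_iu$. A change of bases $g=(g_i)$ replaces $B=(B_i)$ with $B\cdot g$, where
\begin{equation}\label{Eq:Action}
(B\cdot g)_i=(g_{\theta(i)}^{(q)})^TB_ig_i.
\end{equation}

\begin{defi}\label{Defi:Type}
A system over $k'$ is \emph{of type $\bc$} if every $\beta_i$ has corank at most $1$, and if there are complete flags $0=W_i^0\subset\cdots\subset W_i^{\ell_i}=W_i$ such that, for all $i$ and $1\leq d\leq\ell_i$,
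\begin{align}
&\beta_i\bigl(W_i^d,W_{\theta(i)}^{\ell_i-d}\bigr)=0,\label{Eq:Flag1}\\
&\beta_i\bigl(W_i^d,W_{\theta(i)}^{\ell_i-d+1}\bigr)=0\iff d\leq\alpha_i.\label{Eq:Flag2}
\end{align}
\end{defi}

Since Frobenius is an automorphism of $k'$, the matrices $(B_i)$ define a system of type $\bc$ if and only if the matrices $(B_i^{(q)})$ do.

We define a system over $R=\Oh_{\mathcal S,z}$ as follows. Put $W_i=\gr_i\mathcal D^1$, and let $r^*=-r-\ue-\ell_i$, which represents $\theta(i)$. By (D1), the dual of $\gr_i\mathcal D^0$ is the kernel of $\mathcal D^1_{r^*+\ell_i}\to\mathcal D^1_{r^*}$. The map $\mathcal D^1_{r^*}\simeq\mathcal D^1_{r^*+n}\to\mathcal D^1_{r^*+\ell_i}$ identifies $W_{\theta(i)}$ with this kernel. Thus $\gr_i\mathcal D^0=W_{\theta(i)}^\vee$, and we set $\beta_i=\gr_iV$.

\subsection{The EKOR strata}

A $k'$-point $\xi$ of $\Spec R$ gives a self-dual periodic chain of Dieudonn\'e lattices $M_r=M_r^0\oplus M_r^1$, $r\in I_{\mathbb Z}$, with operators $\mathcal F$ and $\mathcal V$. The lattice $M^0_r$ is dual to $M^1_{-r-\ue}$. A \emph{refinement} of $\xi$ is an extension to such a chain indexed by $\mathbb Z$, with $\dim M^a_s/M^a_{s+1}=1$. Its Kottwitz-Rapoport (KR) index is
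\[
\{s\in\mathbb Z/n\mathbb Z\mid \mathcal VM_s^1\neq M^0_{s+1}\}.
\]
The stratum $\EKOR_{\bc}$ is the image of the Iwahori-level KR stratum of index
\[
J^{\mathrm{Iw}}_{\bc}=\bigsqcup_{i\in\overline I}\{i,i+1,\ldots,i+c_i-1\},
\]
see \cite{HR} Proposition 6.11, \cite{SYZ} Proposition 3.5.2 and \cite{Mu} Section 5.4. Accordingly, we define $\EKOR_{\bc}\subseteq\Spec R$ as the set of points whose geometric points admit a refinement of index $J^{\mathrm{Iw}}_{\bc}$. This is compatible with pullback from $\Sh$ and from $\Nred$.

\begin{lem}\label{Lem:EKORType}
The point $\xi$ lies in $\EKOR_{\bc}$ if and only if the fiber at $\xi$ of the system $(W_i,\beta_i)$ is of type $\bc$.
\end{lem}

\begin{proof}
By (D2), each $\beta_i$ has corank at most $1$. Self-dual periodic extensions of the lattice chain correspond bijectively to complete flags in the spaces $W_i=M^1_r/M^1_{r+\ell_i}$, through
\[
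W_i^d=M^1_s/M^1_{r+\ell_i},\qquad s=r+\ell_i-d.
\]
Under this correspondence, $M_s^0/M^0_{r+\ell_i}$ is the annihilator of $W_{\theta(i)}^{\ell_i-d}$. Hence \eqref{Eq:Flag1} says that $\mathcal VM_s^1\subseteq M_s^0$ for all $s$. These inclusions then have colength $1$, as they do for $s\in I_{\mathbb Z}$, so that $\mathcal FM_s^0\subseteq M^1_s$. By duality, we also get $\mathcal FM^1_s\subseteq M^0_s$ and $\mathcal VM^0_s\subseteq M^1_s$ for all $s$. Thus \eqref{Eq:Flag1} holds exactly when the extension is a refinement. The left-hand side of \eqref{Eq:Flag2} then means that $\mathcal VM^1_s=M^0_{s+1}$, and the right-hand side means that $s\notin J^{\mathrm{Iw}}_{\bc}$.
\end{proof}

The following special case of the results of \cite{GHN} has a short direct proof.

\begin{lem}\label{Lem:Isoclinic}
If $\xi\in\EKOR_{\bc}$ with $\bc$ basic, then the $p$-divisible groups at $\xi$ are supersingular.
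\end{lem}

\begin{proof}
Choose a refinement of index $J_{\bc}^{\mathrm{Iw}}$ and an element $i\in\mathcal T_{\bc}$. Neither $s=r+c_i$ nor $s^*=-s-\ue-1=r^*+(\ell_i-1-c_i)$ belongs to $J_{\bc}^{\mathrm{Iw}}$. So $\mathcal VM_s^1=M^0_{s+1}$ and $\mathcal VM^1_{s^*}=M^0_{s^*+1}$. The dual of the second equality is $\mathcal FM^1_s=M^0_{s+1}$. Therefore $\mathcal F^2M_s^1=\pi M_s^1$.
\end{proof}

\section{The projective model}

\subsection{Stratification by fine Deligne-Lusztig varieties}

Let $H_i=k^{\ell_i+1}$, with the pairings
\[
\langle u,v\rangle=\sum_au_av_a^q\qquad(u\in H_i,\ v\in H_{\theta(i)}).
\]
We use the same notations over $k'$. Put $\tau u=u^{(q^2)}$, and call a subspace \emph{rational} if it is $\tau$-stable. For $A\subseteq H_{\theta(i)}$, put $A^\perp=\{u\in H_i\mid\langle u,A\rangle=0\}$. Since $\langle u,v\rangle^q=\langle\tau v,u\rangle$, we have $A^{\perp\perp}=\tau A$.

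A point $x\in\mathbf P$ defines hyperplanes $W_i(x)=\{u\in H_i\mid\sum_au_ax_{i,a}=0\}$. Restricting the pairings to them gives a system over $\mathbf P$, whose fiber at $x$ we denote by $W(x)$. The line $L_i=W_{\theta(i)}(x)^\perp$ is spanned by $x_{\theta(i)}^{(q)}$, and $\beta_i$ is the natural map $W_i(x)\to H_i/L_i$. In particular $\beta_i$ has corank at most $1$. Its cokernel is $H_i/(W_i(x)+L_i)$, also in families, so $\det\beta_i$ and $h_{i,0}$ define the same closed subscheme of $\mathbf P$. Moreover, $h_{i,m}(x)=\langle x_i,\tau^mx_{\theta(i)}\rangle$ and
\begin{equation}\label{Eq:Meaningh}
h_{i,m}(x)=0\iff\tau^mL_i\subseteq W_i(x).
\end{equation}

Equip $\mathbf H=\prod_i\mathrm{GL}(H_i)$ with the Frobenius morphism $\Phi(g)_i=(g_{\theta(i)}^{(q)})^{-T}$. Over $\mathbb F_q$, a fixed point of $\theta$ contributes a unitary group, and an orbit of size two contributes a Weil restriction of a general linear group. The Frobenius sends a family of complete flags $(W_i^d)$ in the $H_i$ to the family
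\[
G_i^d=\bigl(W_{\theta(i)}^{\ell_i+1-d}\bigr)^\perp.
\]
Fix a $\Phi$-stable family of flags, with stabilizer $\mathbf B$. Its hyperplanes define a point $x_\circ\in\mathbf P$, with stabilizer $\mathbf Q$, and $\mathbf P=\mathbf H/\mathbf Q$. The minimal length representatives of $\prod_i\mathfrak S_{\ell_i}\backslash\mathfrak S_{\ell_i+1}$ are the elements
\[
w_{\bc}=(s_{\ell_i}s_{\ell_i-1}\cdots s_{\alpha_i+1})_{i\in\overline I},\qquad \bc\in\mathcal C,
\]
where $s_d=(d\ \,d+1)$. The permutations $w$ with $w^{-1}(d)\leq d+1$ for all $d$ are the subwords of $s_{\ell_i}\cdots s_1$. Hence the Deligne-Lusztig variety $X(w_{\bc})=\{g\mathbf B\mid g^{-1}\Phi(g)\in\mathbf Bw_{\bc}\mathbf B\}$ consists of the flags such that, for $1\leq d\leq\ell_i$,
\begin{equation}\label{Eq:DL}
W_i^d\subseteq G_i^{d+1},\qquad W_i^d=G_i^d\iff d\leq\alpha_i.
\end{equation}
The fine Deligne-Lusztig variety $Y_{\bc}$ is the image of $X(w_{\bc})$ in $\mathbf P$. We use two general results.

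\begin{itemize}
\item The $Y_{\bc}$ form a partition of $\mathbf P$ into non-empty locally closed subvarieties, and $Y_{\bc}$ has pure dimension $|\bc|$ (\cite{Lu07}, \cite{He}).
\item Any two elements $y,y'\in\mathbf Bw_{\bc}\mathbf B$ satisfy $y'=b\,y\,\Phi(b)^{-1}\upsilon^{-1}$ for some $b\in\mathbf Q$ and some $\upsilon$ in the unipotent radical of $\Phi(\mathbf Q)$. This is \cite{PWZ} Theorem 1.3 and Proposition 7.3 for the zip datum $(\mathbf H,\mathbf Q,\Phi(\mathbf Q),\Phi)$.
\end{itemize}

\begin{prop}\label{Prop:ModelType}
\begin{enumerate}
\item A point $x\in\mathbf P(k')$ lies in $Y_{\bc}$ if and only if $W(x)$ is of type $\bc$.
\item A system over $k$ of type $\bc$ is isomorphic to $W(x)$ for every $x\in Y_{\bc}(k)$.
\end{enumerate}
\end{prop}

\begin{proof}
For flags with $W_i^{\ell_i}=W_i(x)$, conditions \eqref{Eq:Flag1} and \eqref{Eq:Flag2} are exactly \eqref{Eq:DL}. This proves (1).

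Let $(B_i)$ be a system of type $\bc$. Since $B_i$ has corank at most $1$, it is the upper left block of an invertible matrix $\widetilde B_i$ of size $\ell_i+1$. By Lang's theorem, $(\widetilde B_i)=\Phi(g)^{-1}g$ for some $g\in\mathbf H(k)$. This means that $\widetilde B_i$ is the matrix of $\langle\cdot,\cdot\rangle$ in the bases formed by the columns of $g_i$ and $g_{\theta(i)}$. The first $\ell_i$ columns of the $g_i$ therefore span hyperplanes $W_i(x')$ with $W(x')\simeq(B_i)$. By (1), $x'\in Y_{\bc}$.

It remains to see that $W(x)\simeq W(x')$ for $x,x'\in Y_{\bc}(k)$. For any $g\in\mathbf H(k)$, the system $W(gx_\circ)$ is isomorphic to the one given on the spaces $W_i(x_\circ)$ by
\[
\beta^g_i(u,v)=\langle(\Phi(g)^{-1}g)_iu,v\rangle.
\]
Write $x=gx_\circ$ and $x'=g'x_\circ$ with $g\mathbf B,g'\mathbf B\in X(w_{\bc})$. By the second result quoted above, after replacing $g$ with $gb^{-1}$ we have $\Phi(g')^{-1}g'=\upsilon\,\Phi(g)^{-1}g$. Since $\upsilon$ acts trivially on $H_i/W_{\theta(i)}(x_\circ)^\perp$, we get $\beta^{g'}=\beta^g$.
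\end{proof}

\subsection{Equations of the strata}

For a non-zero vector $y$, the vectors $y,\tau y,\ldots,\tau^{a-1}y$ span a space of dimension $\min(a,\rank y)$. We also have $\rank y^{(q)}=\rank y$.

\begin{prop}\label{Prop:Equations}
A point $x\in\mathbf P(k')$ lies in $Y_{\bc}$ if and only if the following conditions hold.
\begin{enumerate}
\item For $i\notin\mathcal T_{\bc}$, we have $h_{i,m}(x)=0$ for $m<\alpha_i$, and $h_{i,\alpha_i}(x)\neq0$.
\item For $i\in\mathcal T_{\bc}$, we have $h_{i,m}(x)=0$ for all $m$, and $\rank x_i=c_i+1$.
\end{enumerate}
In this case, $\rank x_{\theta(i)}>\alpha_i$ for all $i\notin\mathcal T_{\bc}$.
\end{prop}

\begin{proof}
The conditions for different tuples $\bc$ exclude each other, and the $Y_{\bc}$ cover $\mathbf P$. So it suffices to check them for $x\in Y_{\bc}$. Choose flags above $x$ satisfying \eqref{Eq:DL}. Fix $i$, and put $j=\theta(i)$ and $\ell=\ell_i$. Taking orthogonal complements in the conditions \eqref{Eq:DL} for $j$, we obtain for $1\leq d\leq\ell$
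\begin{equation}\label{Eq:DLDual}
\tau W_i^d\subseteq G_i^{d+1},\qquad\tau W_i^d=G_i^d\iff d>c_j.
\end{equation}
For $1\leq d\leq\min(\alpha_i,c_j)$, it follows that $G_i^{d+1}=G_i^d+\tau G_i^d$. As $G_i^1=L_i$, we get
\begin{equation}\label{Eq:Span}
G_i^{d+1}=L_i+\tau L_i+\cdots+\tau^dL_i\qquad(0\leq d\leq\min(\alpha_i,c_j)).
\end{equation}

Suppose that $i\notin\mathcal T_{\bc}$, that is $\alpha_i\leq c_j$. Then \eqref{Eq:Span} gives $\rank x_j>\alpha_i$. Since $G_i^{\alpha_i}=W_i^{\alpha_i}\subseteq W_i(x)$, \eqref{Eq:Meaningh} gives $h_{i,m}(x)=0$ for $m<\alpha_i$. If $h_{i,\alpha_i}(x)$ vanished too, then $G_i^{\alpha_i+1}$ would lie in $W_i(x)$. But $G_i^{d+1}=G_i^d+W_i^d$ for $\alpha_i<d\leq\ell$. By induction, $H_i=G_i^{\ell+1}$ would lie in $W_i(x)$, which is absurd.

Suppose that $i\in\mathcal T_{\bc}$, and let $d=c_j+1\leq\alpha_i$. By \eqref{Eq:DL} and \eqref{Eq:DLDual}, $W_i^d=G_i^d=\tau W_i^d$. By \eqref{Eq:Span}, this subspace of $W_i(x)$ is the smallest rational subspace containing $L_i$. Hence all the $h_{i,m}(x)$ vanish and $\rank x_j=c_j+1$. As $\mathcal T_{\bc}$ is $\theta$-stable, this proves (2).
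\end{proof}

\section{Comparison of the EKOR and the Deligne-Lusztig stratifications}

\subsection{Versal systems}

Let $B$ be a system over $k[[t_1,\ldots,t_n]]$. We say that $B$ is \emph{versal} if the linear map
\[
k^n\longrightarrow\bigoplus_i\Hom\bigl(k^{\ell_i},\Coker B_i(0)\bigr),\qquad\partial\longmapsto(\partial B_i)_i,
\]
defined on tangent vectors at the closed point, is surjective. Derivations kill $q$-th powers, so by \eqref{Eq:Action} this condition does not depend on the bases.

\begin{lem}\label{Lem:Versal}
Two versal systems over $k[[t_1,\ldots,t_n]]$ with isomorphic closed fibers become isomorphic after applying a $k$-automorphism of the base ring to one of them.
\end{lem}

\begin{proof}
This is the usual argument. We may assume that the systems $B$ and $B'$ satisfy $B(0)=B'(0)$. Let $\widehat{\mathbf G}$ be the completion of $\prod_i\mathrm{GL}_{\ell_i}$ at the identity. Let $\mathcal Z$ be the closed formal subscheme of $\Spf k[[t]]\times\Spf k[[t']]\times\widehat{\mathbf G}$ defined by $B(t)\cdot g=B'(t')$. The linear part of these equations is
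\[
(\partial,\partial',\dot g)\longmapsto\bigl(\partial B_i-\partial'B_i'+B_i(0)\dot g_i\bigr)_i\in\bigoplus_i\mathrm{M}_{\ell_i}(k).
\]
By versality, it is surjective on the subspace $\partial'=0$ and on the subspace $\partial=0$. So $\mathcal Z$ is formally smooth, and its tangent space surjects onto that of each of the first two factors. Choose a common complement to the kernels of these two surjections, and a formally smooth closed formal subscheme of $\mathcal Z$ having it as tangent space. This subscheme maps isomorphically onto both factors, which proves the Lemma.
\end{proof}

\begin{lem}\label{Lem:ModelVersal}
For every $x\in\mathbf P(k)$, the system over $\mathbf P$ induces a versal system over $\Oh_{\mathbf P,x}$.
\end{lem}

\begin{proof}
Write $W_i=W_i(x)$. The tangent space of $\mathbf P$ at $x$ is $\bigoplus_i\Hom(W_i,H_i/W_i)$. Lift a tangent vector to maps $\varphi_i:W_i\to H_i$. Over $k[\epsilon]/(\epsilon^2)$, the deformed hyperplanes are the images of $1+\epsilon\varphi_i$. Since $\epsilon^q=0$, the deformed pairings are $\langle u,v\rangle+\epsilon\langle\varphi_iu,v\rangle$. The map in the definition of versality is therefore the sum of the projections $\Hom(W_i,H_i/W_i)\to\Hom(W_i,H_i/(W_i+L_i))$, which is surjective.
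\end{proof}

\subsection{The comparison theorem}

\begin{prop}\label{Prop:Descent}
Let $z\in\mathcal S(k)$ and $R=\Oh_{\mathcal S,z}$. There are a power series ring $\widetilde R$ in $n$ variables over $k$, a versal system $(A_i)$ over $\widetilde R$, and an isomorphism
\[
R\simeq\widetilde R\Big/\Bigl(\prod_i\det A_i\Bigr)
\]
under which the system $(W_i,\beta_i)$ over $R$ is isomorphic to $(A_i^{(q)})$.
\end{prop}

\begin{proof}
Since $U$ meets every $\mathrm{Aut}(N)$-orbit, we can choose $\gamma$ as in (D4) with $\gamma(\mathfrak t)\in U(R)$. By Lemma \ref{Lem:Chart}, we get $R=\widetilde R/(\prod_it_{i,\ell_i})$, where $\widetilde R$ is the completion of $k[t_{i,a}]$ at a closed point. We use $\gamma$ to identify $\mathcal D^0$ with $N_R$. By duality, this also identifies $\mathcal D^1$ with $\mathcal D^1(z)\otimes_kR$. We now have two surjective morphisms of chains
\[
V:\mathcal D^1\longrightarrow\mathfrak t^{(q)},\qquad\psi^{(q)}:N_R^{(q)}\longrightarrow\mathfrak t^{(q)}.
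\]
As maps to $N_R^{(q)}$, both are constant modulo $\mathfrak m^2$. For $V$ this is (D3), and for $\psi^{(q)}$ it holds because the entries are $q$-th powers.

We claim that $V=\psi^{(q)}u$ for an isomorphism $u:\mathcal D^1\to N_R^{(q)}$ which is constant modulo $\mathfrak m^2$. At the closed point, $V(z)$ and $\psi^{(q)}(z)$ are surjections from isomorphic projective modules onto the same module. Each of them is the direct sum of a projective cover and of the zero map on a complement. Projective covers are unique, and the two complements are isomorphic by the Krull-Schmidt theorem (the same argument is used in \cite{Mu} Section 3.2). So $V(z)=\psi^{(q)}(z)u_0$ for some isomorphism $u_0$, which we extend to $R$ by scalar extension. Since $\mathfrak t^{(q)}_r$ is a direct summand of $N^{(q)}_{R,r}$, the morphism $V-\psi^{(q)}u_0$ takes values in
\[
\mathfrak t^{(q)}\cap\mathfrak m^2N_R^{(q)}=\mathfrak m^2\mathfrak t^{(q)}=\psi^{(q)}\bigl(\mathfrak m^2N_R^{(q)}\bigr).
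\]
As $\mathcal D^1$ is projective, this morphism equals $\psi^{(q)}u_1$ for some $u_1:\mathcal D^1\to\mathfrak m^2N_R^{(q)}$. Then $u=u_0+u_1$ proves the claim.

Give $\gr_i\mathcal D^0$ the basis $e_{r+1},\ldots,e_{r+\ell_i}$, and give $W_{\theta(i)}$ the dual basis. The matrix of $\beta_i$ is then $C_i^{(q)}\Gamma_i$, where $\Gamma_i\in\mathrm{GL}_{\ell_i}(R)$ is the matrix of $\gr_iu$. By \eqref{Eq:Action}, the change of bases $g_i=\Gamma_i^{-1}$ turns it into
\[
\bigl(\Gamma_{\theta(i)}^{-T}C_i\bigr)^{(q)}.
\]
Lift $\Gamma_i$ to a matrix $\widetilde\Gamma_i$ over $\widetilde R$ which is constant modulo the square of the maximal ideal. Put $A_i=\widetilde\Gamma_{\theta(i)}^{-T}C_i$. Then $\det A_i$ is a unit multiple of $t_{i,\ell_i}$.

It remains to check versality. The matrices $\widetilde\Gamma_i$ have vanishing derivatives at the closed point, so it is enough to treat $(C_i)$. As $\partial$ varies, the $\partial C_i$ run independently through all matrices supported on the first row. The first basis vector, together with the first $\ell_i-1$ columns of $C_i$, is a basis. So this vector generates $\Coker C_i$, and $(C_i)$ is versal.
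\end{proof}

\begin{theo}\label{Theo:Comparison}
Let $z\in\mathcal S(k)$ lie in $\EKOR_{\bc'}$, and let $x\in Y_{\bc'}(k)$. There is an isomorphism of $k$-schemes $\Spec\Oh_{\mathcal S,z}\simeq\Spec\Oh_{\mathbf P_0,x}$ which, for every $\bc$, maps $\EKOR_{\bc}$ onto the preimage of $Y_{\bc}$. If $\mathcal S=\mathcal N_k$, it induces an isomorphism $\Oh_{\Nred,z}\simeq\Oh_{\mathbf P_{\mathrm{bas}},x}$.
\end{theo}

\begin{proof}
Take $R$, $\widetilde R$ and $A$ as in Proposition \ref{Prop:Descent}. By Lemma \ref{Lem:EKORType} and the invariance of the type under Frobenius twist, a geometric point $\xi$ of $\Spec R$ lies in $\EKOR_{\bc}$ if and only if $A(\xi)$ is of type $\bc$. In particular $A(z)$ is of type $\bc'$, so $A(z)\simeq W(x)$ by Proposition \ref{Prop:ModelType} (2). Lemmas \ref{Lem:Versal} and \ref{Lem:ModelVersal} give an isomorphism $\widetilde R\simeq\Oh_{\mathbf P,x}$ under which $A$ is isomorphic to the system over $\mathbf P$. It maps the ideal $(\det A_i)$ to the ideal of $h_{i,0}$, hence induces $R\simeq\Oh_{\mathbf P_0,x}$. The strata correspond by Proposition \ref{Prop:ModelType} (1).

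Now let $\mathcal S=\mathcal N_k$. By Proposition \ref{Prop:Equations}, $\mathbf P_{\mathrm{bas}}$ is the union over $i$ of the closed sets $\{h_{i,m}=0\text{ for all }m\}$. So the union $\Sigma\subseteq\Spec R$ of the basic strata is closed. Let $\Sigma'=\Spec\Oh_{\Nred,z}\subseteq\Spec R$. The rings $\Oh_{\Nred,z}$ and $\Oh_{\mathbf P_{\mathrm{bas}},x}$ are reduced by excellence, so it suffices to prove that $\Sigma=\Sigma'$ as sets. We have $\Sigma'\subseteq\Sigma$, because only basic strata occur on $\Nred$ (\cite{Mu} Section 5.4).

The primes $\mathfrak p\in\Sigma$ with $\dim R/\mathfrak p\leq1$ are dense in $\Sigma$. For the converse, we may thus consider $\mathfrak p\in\Sigma$ with $\dim R/\mathfrak p=1$. The normalization of $R/\mathfrak p$ is a ring $k[[w]]$. By Lemma \ref{Lem:Isoclinic}, the $p$-divisible groups over $k[[w]]$ are isoclinic. Now an isoclinic $p$-divisible group over a reduced strictly henselian local $k$-algebra is isogenous to a constant one (\cite{OZ} Proposition 3.3). Composing with a constant quasi-isogeny, we see that the framings at $z$ extend to quasi-isogenies over $\Spec k[[w]]$. By rigidity, these agree with the universal framings modulo every power of $w$, and they respect the additional structures. So $\Spf k[[w]]\to\mathcal N$ extends to a morphism $\Spec k[[w]]\to\mathcal N$. As $k[[w]]$ is reduced, this morphism factors through $\Nred$. Hence $\mathfrak p\in\Sigma'$.
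\end{proof}

\section{Closure relations and singularities}

\subsection{Closures in the projective model}

The group $\mathbf H$ with its Frobenius is a product over the $\theta$-orbits $O$. Accordingly, $\mathbf P=\prod_O\mathbf P_O$ and $Y_{\bc}=\prod_OY_{O,\bc}$. The factor $Y_{O,\bc}$ depends only on $(c_i)_{i\in O}$, and it has pure dimension $|\bc|_O=\sum_{i\in O}c_i$. Let $Z_{O,\bc}$ be its closure. In this subsection and the next, we fix $O$ and write $\ell=\ell_i$ for $i\in O$.

\begin{prop}\label{Prop:ModelClosure}
\begin{enumerate}
\item If $O\subseteq\mathcal T_{\bc}$, then $Z_{O,\bc}$ is the union of the products $\prod_{i\in O}\mathbb P(U_i)$, where the $U_i$ are rational subspaces of dimension $c_i+1$ with $\langle U_i,U_{\theta(i)}\rangle=0$.
\item If $O\not\subseteq\mathcal T_{\bc}$, then $Z_{O,\bc}$ is the scheme-theoretic complete intersection in $\mathbf P_O$ of the hypersurfaces $h_{i,m}=0$, for $i\in O$ and $0\leq m<\alpha_i$. For $x\in Z_{O,\bc}(k)$,
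\begin{equation}\label{Eq:Tangent}
\dim T_xZ_{O,\bc}=|\bc|_O+\sum_{i\in O}\max(0,\alpha_i-\rank x_{\theta(i)}).
\end{equation}
\item We have $\overline{Y_{\bc}}=\bigsqcup_{\bc'\dleq\bc}Y_{\bc'}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) All the $h_{i,m}(x)$, $i\in O$, vanish if and only if the smallest rational subspaces containing $x_i$ and $x_{\theta(i)}$ are orthogonal. By Proposition \ref{Prop:Equations}, $Y_{O,\bc}$ is therefore the union of dense open subsets of the products in the statement. Moreover, these products cover exactly the $Y_{O,\bc'}$ with $c_i'\leq c_i$ for all $i\in O$. Indeed, since $(c_i+1)+(c_{\theta(i)}+1)\leq\ell+1$, an orthogonal family of rational subspaces of smaller dimensions extends to one of dimensions $c_i+1$. This is clear if $\#O=2$, and it is Witt's theorem if $\#O=1$.

(2) Let $Z$ be the subscheme defined by the given equations. By Proposition \ref{Prop:Equations}, it is the union of the $Y_{O,\bc'}$ such that either $O\subseteq\mathcal T_{\bc'}$, or $c'_i\leq c_i$ for all $i\in O$. All of these strata except $Y_{O,\bc}$ have dimension less than $|\bc|_O$. On the other hand, every component of $Z$ has dimension at least $\dim\mathbf P_O-\sum_{i\in O}\alpha_i=|\bc|_O$. So $Z$ is a complete intersection in which $Y_{O,\bc}$ is dense. In homogeneous coordinates,
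\[
dh_{i,m}=\sum_ax_{\theta(i),a}^{q^{2m+1}}\,dx_{i,a}.
\]
The Jacobian matrix thus has rank $\sum_{i\in O}\min(\alpha_i,\rank x_{\theta(i)})$, which gives \eqref{Eq:Tangent} for $Z$. By the last assertion of Proposition \ref{Prop:Equations}, $Z$ is smooth along $Y_{O,\bc}$. Being Cohen-Macaulay and generically reduced, it is reduced.

(3) We have just listed the strata contained in each $Z_{O,\bc}$. It remains to take the product over $O$.
\end{proof}

\subsection{Singularities in the projective model}

Assume that $O\not\subseteq\mathcal T_{\bc}$, so that $\alpha_i+\alpha_{\theta(i)}\leq\ell$ for $i\in O$. Write $Z=Z_{O,\bc}$.

If $O=\{i,j\}$ has two elements, we also write $Z=Z(\alpha_i,\alpha_j)$ and $\nu=\alpha_i+\alpha_j$, so that $\dim Z=2\ell-\nu$. The closed points of $Z$ are the pairs $(x_i,x_j)$ such that
\[
\sum_ax_{i,a}x_{j,a}^{q^e}=0\quad\text{for all odd integers }e\text{ with }-2\alpha_j<e<2\alpha_i.
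\]
Hence, if $\alpha_i\geq1$, the map $(x_i,x_j)\mapsto(x_i,\tau x_j)$ is a universal homeomorphism
\begin{equation}\label{Eq:PartialFrobenius}
Z(\alpha_i,\alpha_j)\longrightarrow Z(\alpha_i-1,\alpha_j+1).
\end{equation}
It preserves $\rank x_i$ and $\rank x_j$.

\begin{prop}\label{Prop:ModelSingularities}
\begin{enumerate}
\item $Z$ is smooth if and only if $\alpha_i\leq1$ for all $i\in O$.
\item $Z$ fails to be normal if and only if it is singular, $\#O=2$ and $|\bc|_O=\ell$.
\item $Z$ is unibranch at every closed point.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This follows from \eqref{Eq:Tangent}, since $Z$ contains the stratum $Y_{O,\mathbf 0}$, on which all ranks equal $1$.

(2) By Serre's criterion, $Z$ is normal if and only if its singular locus has codimension at least $2$. If $O=\{i\}$, the singular points have rank less than $\alpha_i$. They form a set of dimension at most $\alpha_i-2$, whereas $\dim Z=\ell-\alpha_i\geq\alpha_i$. Now let $O=\{i,j\}$. By \eqref{Eq:Tangent} and Proposition \ref{Prop:Equations}, singular points only occur on strata $Y_{O,\bc'}$ with $O\subseteq\mathcal T_{\bc'}$, which have dimension at most $\ell-1$. If $Z$ is singular, say $\alpha_i\geq2$, it is singular along $\mathbb P(y^\perp)\times\{y\}$ for every rational point $y$. Its singular locus then has dimension exactly $\ell-1$, whereas $\dim Z=|\bc|_O\geq\ell$.

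(3) By (2), we may assume that $O=\{i,j\}$. Let $Z^\circ\subseteq Z$ be the open set where $\rank x_i+\rank x_j\geq\nu$. Its complement has dimension at most $\nu-3\leq\dim Z-3$. At a point of $Z^\circ$, we can write $\nu=a+b$ with $0\leq a\leq\rank x_j$ and $0\leq b\leq\rank x_i$. By \eqref{Eq:Tangent}, $Z(a,b)$ is smooth at the point corresponding to it under the maps \eqref{Eq:PartialFrobenius}. Hence $Z^\circ$ is geometrically unibranch. It follows that two distinct irreducible components of a henselization of $Z$ can only meet in codimension at least $3$. But a Cohen-Macaulay local scheme is connected in codimension one \cite{Hartshorne}. So there is only one component.
\end{proof}

\begin{prop}\label{Prop:ModelRational}
$Z$ is rationally smooth if and only if $\alpha_i+\alpha_{\theta(i)}\leq2$ for $i\in O$.
\end{prop}

\begin{proof}
If the inequality holds, then $Z$ is smooth or is related to a smooth variety by \eqref{Eq:PartialFrobenius}. So it is rationally smooth.

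Assume now that the inequality fails and that $Z$ is rationally smooth. We first record a consequence. Let $A\subseteq Z$ be an irreducible closed subvariety of codimension $\kappa$, with $2\kappa<\dim Z$. By Poincar\'e duality, $A$ has a class $[A]\in H^{2\kappa}(Z)$ which vanishes on $Z\setminus A$. It is non-zero, because $A$ has positive degree. The $h_{i,m}$ are sections of ample line bundles on $\mathbf P_O$, so $\mathbf P_O\setminus Z$ is a union of $\mathrm{codim}\,Z$ smooth affine open subsets. Artin vanishing gives $H^e_c(\mathbf P_O\setminus Z)=0$ for $e\leq\dim Z$. Hence $H^{2\kappa}(\mathbf P_O)\to H^{2\kappa}(Z)$ is surjective, and $[A]$ is a polynomial in the hyperplane classes. We now reach a contradiction in each of three cases.

\textbf{Case 1: $\#O=2$ and $\nu\geq3$.} Take $A=\{y\}\times\mathbb P(y^\perp)$ with $y$ rational. Then $\kappa=\ell+1-\nu$, and $2\kappa<2\ell-\nu$. Write $[A]=\sum_{a=0}^\kappa\lambda_a\eta_1^a\eta_2^{\kappa-a}$, where $\eta_1,\eta_2$ are the hyperplane classes. For $0\leq a\leq\kappa$, choose a rational subspace $U'$ of dimension $a+1$ which does not contain $y$. The subvariety $\mathbb P(U')\times\mathbb P(U'^\perp)$ of $Z$ is disjoint from $A$. Since $\kappa\leq\ell-1$, it contains a product of linear spaces $\mathbb P^a\times\mathbb P^{\kappa-a}$. Restricting $[A]$ to this product gives $\lambda_a=0$. Thus $[A]=0$, a contradiction.

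\textbf{Case 2: $O=\{i\}$, $\alpha_i\geq2$, and either $\ell$ is odd or $\alpha_i\geq3$.} Put $s=\lfloor(\ell-1)/2\rfloor$, so that $s<\dim Z=\ell-\alpha_i<2s$. Two rational maximal isotropic subspaces with zero intersection give disjoint linear spaces $A,A'\subset Z$ of dimension $s$. Their codimension $\kappa$ satisfies $2\kappa<\dim Z$ and $\kappa<s$. So $[A]$ is a multiple of $\eta^\kappa$, where $\eta$ is the hyperplane class. It vanishes on $A'$ while $\eta^\kappa$ does not. Again $[A]=0$.

\textbf{Case 3: $O=\{i\}$, $\alpha_i=2$, and $\ell\geq4$ is even.} Choose rational coordinates in which the pairing is $u_0v_\ell^q+u_\ell v_0^q+\sum_{a=1}^{\ell-1}u_av_a^q$. On the chart $(1:t_1:\cdots:t_{\ell-1}:w)$, the equations of $Z$ are
\[
w+w^q+\sum_at_a^{q+1}=0,\qquad w+w^{q^3}+\sum_at_a^{q^3+1}=0.
\]
Near the origin $o$, the first equation determines $w$ as a power series in the $t_a$. The second one then has initial form $-\sum_at_a^{q+1}$. So the exceptional divisor $\Delta$ of the blow-up of $Z$ at $o$ is the Fermat hypersurface of degree $q+1$ in $\mathbb P^{\ell-2}$. It is smooth, and hence the blow-up is smooth along it. Let $Z^*$ be the punctured henselization of $Z$ at $o$, and put $e=\ell-3=\dim\Delta$. We have the Gysin exact sequence
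\[
H^{e-2}(\Delta)\longrightarrow H^e(\Delta)\longrightarrow H^e(Z^*)=H^{e+1}_{\{o\}}(Z).
\]
Since $e$ is odd, the first term vanishes and the second has dimension $(q^{\ell-1}-q)/(q+1)>0$. Thus $H^{\ell-2}_{\{o\}}(Z)\neq0$. As $\dim Z=\ell-2>0$, this contradicts rational smoothness.
\end{proof}

\subsection{Closure of EKOR strata}

For a scheme locally of finite type over $k$, pulling back to the spectrum of a complete local ring commutes with closures of constructible sets and preserves reducedness. So the isomorphisms of Theorem \ref{Theo:Comparison} identify $\overline{\EKOR_{\bc}}$ with $\overline{Y_{\bc}}$ as closed subschemes. This applies to $\Sh$ and, for basic $\bc$, to $\Nred$. Together with Proposition \ref{Prop:ModelClosure} (3), it proves the following statement, whose second half is \cite{Mu} Theorem E.

\begin{theo}\label{Theo:Closure}
The equality $\overline{\EKOR_{\bc}}=\bigsqcup_{\bc'\dleq\bc}\EKOR_{\bc'}$ holds in $\Sh$ for every $\bc\neq\bl$, and in $\Nred$ for every basic $\bc$.
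\end{theo}

Let $\bc$ be basic. Define $\bc^+$ by $c_i^+=c_i$ for $i\in\mathcal T_{\bc}$, and $c_i^+=\ell_i$ otherwise. Let $J(F)$ be the group of self-quasi-isogenies acting on $\mathcal N$. To separate the irreducible components of $\overline{\EKOR_{\bc}}\subseteq\Nred$, we use the following results of \cite{Mu}.

\begin{enumerate}
\item[(M1)] The stratum $\EKOR_{\bc}$ is the disjoint union of the $J(F)$-translates of a fine Deligne-Lusztig variety $X_{\bc}$ of dimension $|\bc|$. The action of the associated finite group on $X_{\bc}$ is induced by a subgroup of $J(F)$. The translates of $\overline{X_{\bc}}$ form a locally finite family (Theorem D, Section 5.2 and Lemma 6.11).
\item[(M2)] The variety $\overline{X_{\bc^+}}$ is a closed BT stratum. It is smooth, and $\overline{X_{\bc}}=\overline{X_{\bc^+}}\cap\overline{\EKOR_{\bc}}$ as sets (Section 5.1, Lemma 6.7, Corollary 6.10 and Theorem E).
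\end{enumerate}

\begin{theo}\label{Theo:Singularities}
Let $\bc\neq\bl$. If $\bc$ is basic, let $X$ be an irreducible component of $\overline{\EKOR_{\bc}}\subseteq\Nred$. Otherwise, let $X=\overline{\EKOR_{\bc}}\subseteq\Sh$. Put
\[
Z_{\bc}=\prod_{i\in\mathcal T_{\bc}}\mathbb P^{c_i}\times\prod_{O\not\subseteq\mathcal T_{\bc}}Z_{O,\bc}.
\]
Every closed point of $X$ has an \'etale neighborhood in common with a closed point of $Z_{\bc}$, and conversely. Statements (1) to (4) of Theorem \ref{Intro:Singularities} hold.
\end{theo}

\begin{proof}
By \cite{Artin} Corollary 2.6, closed points of $k$-varieties with isomorphic complete local rings have a common \'etale neighborhood. So it suffices to compare complete local rings. If $\bc$ is not basic, then $Z_{\bc}=\overline{Y_{\bc}}$. The first assertion then follows from Theorem \ref{Theo:Comparison}, because all the EKOR strata of $\Sh$ are non-empty (\cite{SYZ} Corollary 3.5.3).

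Let $\bc$ be basic. Let $z\in\overline{X_{\bc}}(k)$ lie in $\EKOR_{\bc'}$, and apply Theorem \ref{Theo:Comparison} to $z$ and an arbitrary $x\in Y_{\bc'}(k)$. The completion of $\overline{X_{\bc^+}}$ at $z$ is integral of dimension $|\bc^+|$, and it maps into $\overline{Y_{\bc^+}}$. By Proposition \ref{Prop:ModelClosure}, the latter is a finite union of smooth varieties
\begin{equation}\label{Eq:Linear}
\prod_{i\in\mathcal T_{\bc}}\mathbb P(U_i)\times\prod_{i\notin\mathcal T_{\bc}}\mathbb P^{\ell_i}
\end{equation}
of the same dimension. Hence the completion of $\overline{X_{\bc^+}}$ maps onto the completion of one of them. Intersecting with the closure of the stratum $\bc$ and using (M2), we find that the completion of $\overline{X_{\bc}}$ at $z$ maps onto the completion at $x$ of
\[
\prod_{i\in\mathcal T_{\bc}}\mathbb P(U_i)\times\prod_{O\not\subseteq\mathcal T_{\bc}}Z_{O,\bc}\ \simeq\ Z_{\bc}.
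\]
The variety $Z_{\bc}$ is unibranch by Proposition \ref{Prop:ModelSingularities}, since normalization commutes with products over $k$. So the irreducible components of $\overline{X_{\bc}}$ are pairwise disjoint.

By (M1), the irreducible components of $\overline{\EKOR_{\bc}}$ are the translates of those of $\overline{X_{\bc}}$. The finite group permutes the components of a Deligne-Lusztig variety transitively, because the Lang map is a Galois covering and a Bruhat cell is irreducible. Hence $J(F)$ permutes the components of $\overline{\EKOR_{\bc}}$ transitively. We may thus assume that $X$ is a component of $\overline{X_{\bc}}$. Moreover, $X$ meets $\EKOR_{\bc'}$ for every $\bc'\dleq\bc$, since these strata are non-empty and $J(F)$-stable. As $x\in Y_{\bc'}(k)$ was arbitrary above, every complete local ring of $Z_{\bc}$ at a closed point occurs on $X$. This proves the first assertion.

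Statement (1) now follows from Propositions \ref{Prop:ModelClosure} (2) and \ref{Prop:ModelSingularities} (3). For the tangent space, note that by Proposition \ref{Prop:Equations} the term of index $i$ in \eqref{Eq:Tangent} vanishes if $i\notin\mathcal T_{\bc'}$, and that $\rank x_{\theta(i)}=c'_{\theta(i)}+1$ otherwise. Finally, a product of non-empty $k$-varieties is smooth, normal or rationally smooth if and only if each factor is. Statements (2), (3) and (4) therefore follow from Propositions \ref{Prop:ModelSingularities} and \ref{Prop:ModelRational}.
\end{proof}

\begin{rk}
The proof shows that a single isomorphism of Theorem \ref{Theo:Comparison} carries all the closed BT strata through $z$ to products of linear spaces as in \eqref{Eq:Linear}. In particular, every scheme-theoretic intersection of closed BT strata is smooth.
\end{rk}

\begin{corol}\label{Corol:Conjecture}
Some closed EKOR stratum of $\Nred$ has a singular irreducible component if and only if $\theta$ has at least two orbits, and some orbit $O$ satisfies $\sum_{i\in O}\ell_i\geq4$. This never happens for $n\leq4$. For every $n\geq5$ and every $\varepsilon$, it happens for some $I$ with $\#I=1$.
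\end{corol}

\begin{proof}
By Theorem \ref{Theo:Singularities}, we must decide whether there are a basic tuple $\bc$ and an element $i\notin\mathcal T_{\bc}$ with $c_i\leq\ell_i-2$. The inequalities $c_i\leq\ell_i-2$ and $c_i+c_{\theta(i)}\geq\ell_i$ can be satisfied exactly when $\ell_i\geq4$ if $i=\theta(i)$, and exactly when $\ell_i\geq2$ if $i\neq\theta(i)$. For $\bc$ to be basic, a second orbit is necessary. It is also sufficient, since we can take $\bc$ to vanish on it. This proves the criterion, which forces $n\geq5$.

Now let $n\geq5$. Take $I=\{2\}$ if $\varepsilon=1$, and $I=\{0\}$ if $\varepsilon=-1$. Then $\overline I$ consists of two fixed points of $\theta$. The $\ell_i$ are $4$ and $n-4$ in the first case, and $n-1$ and $1$ in the second.
\end{proof}

\begin{ex}
Let $n=5$, $\varepsilon=-1$ and $I=\{0\}$, so that $(\ell_0,\ell_4)=(4,1)$. For $\bc=(2,0)$, the components of $\overline{\EKOR_{\bc}}$ have the same singularities as the surface
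\[
\sum_{a=0}^4x_a^{q+1}=\sum_{a=0}^4x_a^{q^3+1}=0
\]
in $\mathbb P^4$. They are normal and are not rationally smooth. So the conjecture cannot be repaired by normalizing, nor by passing to a universally homeomorphic variety.

Let now $n=5$, $\varepsilon=1$ and $I=\{0,2\}$, so that $(\ell_0,\ell_2,\ell_3)=(2,1,2)$ and $\theta(0)=3$. For $\bc=(0,0,2)$, the components of $\overline{\EKOR_{\bc}}$ are non-normal surfaces.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ACZ} T. Ahsendorf, C. Cheng and T. Zink, \emph{$\mathcal O$-displays and $\pi$-divisible formal $\mathcal O$-modules}, J. Algebra \textbf{457} (2016).

\bibitem{Artin} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem{Cheng} R. Cheng, \emph{$q$-bic forms}, arXiv:2301.09929.

\bibitem{Cho} S. Cho, \emph{The basic locus of the unitary Shimura variety with parahoric level structure, and special cycles}, preprint, 2018.

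\bibitem{Fargues} L. Fargues, \emph{L'isomorphisme entre les tours de Lubin-Tate et de Drinfeld et applications cohomologiques}, in Progr. Math. \textbf{262}, Birkh\"auser, 2008.

\bibitem{Gortz} U. G\"ortz, \emph{On the flatness of models of certain Shimura varieties of PEL-type}, Math. Ann. \textbf{321} (2001).

\bibitem{GHN} U. G\"ortz, X. He and S. Nie, \emph{Fully Hodge-Newton decomposable Shimura varieties}, Peking Math. J. \textbf{2} (2019).

\bibitem{Hansen} S. H. Hansen, \emph{Picard groups of Deligne-Lusztig varieties -- with a view toward higher codimensions}, Beitr\"age Algebra Geom. \textbf{43} (2002).

\bibitem{Hartshorne} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962).

\bibitem{He} X. He, \emph{$G$-stable pieces and partial flag varieties}, in Contemp. Math. \textbf{478}, Amer. Math. Soc., 2009.

\bibitem{HR} X. He and M. Rapoport, \emph{Stratifications in the reduction of Shimura varieties}, Manuscripta Math. \textbf{152} (2017).

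\bibitem{KL} J.-S. Koskivirta and L. La Porta, \emph{Decidability of singularities in the Ekedahl-Oort stratification}, arXiv:2603.17604.

\bibitem{KLR} J.-S. Koskivirta, L. La Porta and S. Reppen, \emph{Singularities in the Ekedahl-Oort stratification}, arXiv:2506.16086.

\bibitem{Lu76} G. Lusztig, \emph{On the Green polynomials of classical groups}, Proc. London Math. Soc. \textbf{33} (1976).

\bibitem{Lu07} G. Lusztig, \emph{A class of perverse sheaves on a partial flag manifold}, Represent. Theory \textbf{11} (2007).

\bibitem{MuBT} J. Muller, \emph{The Bruhat-Tits stratification for basic unramified $\mathrm{GU}(1,n-1)$ Rapoport-Zink spaces of arbitrary parahoric level}, 2026.

\bibitem{Mu} J. Muller, \emph{EKOR and BT stratifications for basic unramified $\mathrm{GU}(1,n-1)$ Rapoport-Zink spaces}, arXiv:2606.31940.

\bibitem{Ogus} A. Ogus, \emph{Singularities of the height strata in the moduli of K3 surfaces}, in Progr. Math. \textbf{195}, Birkh\"auser, 2001.

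\bibitem{OZ} F. Oort and T. Zink, \emph{Families of $p$-divisible groups with constant Newton polygon}, Doc. Math. \textbf{7} (2002).

\bibitem{PWZ} R. Pink, T. Wedhorn and P. Ziegler, \emph{Algebraic zip data}, Doc. Math. \textbf{16} (2011).

\bibitem{RZ} M. Rapoport and T. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, Princeton Univ. Press, 1996.

\bibitem{SYZ} X. Shen, C.-F. Yu and C. Zhang, \emph{EKOR strata for Shimura varieties with parahoric level structure}, Duke Math. J. \textbf{170} (2021).

\bibitem{Shimada} I. Shimada, \emph{On Frobenius incidence varieties of linear subspaces over finite fields}, Finite Fields Appl. \textbf{18} (2012).

\bibitem{VW} I. Vollaard and T. Wedhorn, \emph{The supersingular locus of the Shimura variety of $\mathrm{GU}(1,n-1)$ II}, Invent. Math. \textbf{184} (2011).

\end{thebibliography}

\end{document}
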